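# The slowly varying envelope approximation by translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Colin and Lannes that justifies the slowly varying envelope approximation for short pulses in the Wiener algebra. The envelope equation is autonomous, so the time derivative of the envelope obeys the same estimate as its space derivatives. This observation replaces the spectral decomposition and the non-stationary phase argument of the known proof. It also removes the hypotheses of smooth eigenvalues and of a spectral gap.

## 1. Statement and earlier work

Let $A_1,\dots,A_d$ be real symmetric $n\times n$ matrices, $A(\xi)=\sum_j\xi_jA_j$, and let $E$ be real and skew-symmetric. Let $T:(\mathbb C^n)^3\to\mathbb C^n$ be trilinear with real coefficients. (Reality of $T$ is implicit in [CL], where it is used to expand the nonlinearity as "$\cdots+\mathrm{c.c.}$". It is explicit in [DLS, Assumption 2.1].) Fix $k\in\mathbb R^d$ and $\omega\in\mathbb R$. For $0<\varepsilon<1$ put

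$$
\mathcal D=\partial_t+A(\partial),\qquad \theta=\frac{k\cdot x-\omega t}{\varepsilon},\qquad L_j=A(jk)-iE-j\omega I .
$$

The matrices $L_j$ are Hermitian. The exact problem and the envelope equation are

$$
\mathcal Du+\tfrac1\varepsilon Eu=\varepsilon F(u),\qquad u(0)=U^0e^{ik\cdot x/\varepsilon}+\mathrm{c.c.},\tag{1}
$$

$$
\mathcal DU+\tfrac i\varepsilon L_1U=\varepsilon G(U),\qquad U(0)=U^0,\tag{2}
$$

where

$$
F(u)=T(u,\bar u,u),\qquad G(U)=T(\bar U,U,U)+T(U,\bar U,U)+T(U,U,\bar U).
$$

The *slowly varying envelope approximation* of $u$ is

$$
v=Ue^{i\theta}+\mathrm{c.c.}
$$

Write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. The Wiener space $W^s$ consists of the $\mathbb C^n$-valued functions with

$$
\|f\|_s=\int(1+|\xi_1|+\dots+|\xi_d|)^s\,|\hat f(\xi)|\,d\xi<\infty .
$$

Set $W=W^0$, $\|f\|=\|f\|_0$ and $\|\nabla f\|=\sum_j\|\partial_jf\|$. Then $\|f\|_{L^\infty}\le\|f\|$ and $\|f\|_1=\|f\|+\|\nabla f\|$. Constants may depend on $A_j,E,T,k,\omega$, but never on $\varepsilon$.

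**Theorem 1.** *Assume that $L_3$ is invertible. Let $U^0=\pi a+\varepsilon b$, where $a,b\in W^1$ and $\pi$ is the orthogonal projector onto $\ker L_1$.*

*(i) There is $\tau_0>0$ such that, for all $0<\varepsilon<1$, problem (2) has a unique solution $U\in C([0,\tau_0/\varepsilon);W)$.*

*(ii) For every $0<\tau<\tau_0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem (1) has a unique solution $u\in C([0,\tau/\varepsilon]\times\mathbb R^d)^n$, and*

$$
\|u-v\|_{L^\infty([0,\tau/\varepsilon]\times\mathbb R^d)}\le\varepsilon\,C(\tau,\|U^0\|)\,\bigl(1+\|b\|+\|\nabla U^0\|\bigr).
$$

### Earlier work

This is the main theorem of Colin and Lannes [CL, Theorem 1]. They assume in addition that $k\ne0$ and that:

- **(S)** the eigenvalues $\omega_j(\xi)$ of $A(\xi)-iE$ are smooth for $\xi\neq0$;
- **(G)** $\omega=\omega_1(k)$, and $|\omega-\omega_j(\xi)|\ge c_0>0$ for all $j\ge2$ and all $\xi\ne0$.

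The estimate involves only one derivative of $U^0$, and involves it linearly. This is why it applies to short pulses.

After bounding $U$ and $\nabla U$, their proof has four stages.

1. Split $U=\sum_jU_j$ with the spectral projectors $\pi_j(k-i\varepsilon\nabla)$.
2. Bound $\partial_tU_1$, using a Lipschitz bound on $\omega_1$.
3. Show that $U_j=O(\varepsilon)$ for $j\ge2$, by a frequency cutoff, a non-stationary phase argument and a Gronwall argument.
4. Construct $u$ from a profile on $\mathbb R^d\times\mathbb T$, with a third-harmonic corrector built from $U_1$, and estimate three error terms.

The theorem is taken up again in [L] and extended to richer optical models in [DLS]. Baumstark and Jahnke [BJ2] improved the rate to $O(\varepsilon^2)$ under more regularity and a further non-resonance condition. To my knowledge, these treatments all keep the spectral splitting of the envelope. Other approximations, of higher accuracy for smoother data, are constructed in [BJ1, BJL, JM].

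### What is new

We delete stages 1–3. Their purpose is to get around the bound $\partial_tU=O(1/\varepsilon)$ that one reads off from (2). In fact the whole of $\partial_tU$ is $O(1)$, for the same reason that $\nabla U$ is. The corrector can therefore be built from $U$ itself. Stage 4 then has a single residual term, and we carry it out directly in $W$. Hypotheses (S) and (G) are never needed.

The ingredients are classical. That time derivatives which are bounded initially stay bounded is Kreiss's *bounded derivative principle* [K, BK], familiar also from the incompressible limit [KM]. Using a third-harmonic corrector and Gronwall's lemma for cubic problems is the method of [KSM], and is also used in [CL]. Our contribution is to apply the first idea to (2), and to see that it makes all the spectral analysis unnecessary.

We prove the following more precise statement. It holds on any interval where the envelope is bounded, and it allows $U^0$ to depend on $\varepsilon$ in any way.

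**Theorem 2.** *Assume that $L_3$ is invertible and $U^0\in W^1$. Let $U\in C([0,\tau/\varepsilon];W)$ solve (2) with $\|U(t)\|\le M$, and put*

$$
\eta=\varepsilon+\|\nabla U^0\|+\varepsilon^{-1}\|L_1U^0\| .
$$

*There is a constant $C_*=C_*(\tau,M)$, nondecreasing in $M$, with the following property. If $C_*\varepsilon\eta<1$, then (1) has a solution $u\in C([0,\tau/\varepsilon];W)$, and*

$$
\sup_{0\le t\le\tau/\varepsilon}\|u(t)-v(t)\|\le C_*\varepsilon\eta .
$$

## 2. Standard facts

We use only the elementary theory of semilinear equations in a Banach algebra.

The weight defining $W^s$ is submultiplicative, so Young's inequality shows that $T$ is a bounded trilinear map on $W^s$. Conjugation is an isometry of $W^s$, and multiplication by $e^{ij\theta}$ is an isometry of $W$. In particular there is $\kappa>0$ such that, for $N=F$ and for $N=G$,

$$
\|N(f)-N(g)\|_s\le\kappa R^2\|f-g\|_s\qquad\text{if }\|f\|_s,\|g\|_s\le R.\tag{3}
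$$

Let $B$ be a constant skew-Hermitian matrix, such as $E/\varepsilon$ or $iL_1/\varepsilon$. The symbol $e^{-t(iA(\xi)+B)}$ is unitary, so it defines a strongly continuous group of isometries of $W^s$. Duhamel's formula gives

$$
\|y(t)\|_s\le\|y(0)\|_s+\int_0^t\|(\mathcal D+B)y\|_s\,dt'.\tag{4}
$$

By (3), (4) and Picard iteration, each of (1) and (2), with data in $W^s$, has a unique maximal solution that is continuous in time with values in $W^s$. It continues as long as its $W^s$ norm stays bounded. By the equation, a solution that is continuous in $W^{s+1}$ is $C^1$ in $W^s$.

Finally, by (3), (4) and Gronwall's lemma, two solutions of the differential equation in (2) whose $W^s$ norms are at most $M$ on $[0,t]$ satisfy

$$
\|\tilde U(t)-U(t)\|_s\le e^{\kappa M^2\varepsilon t}\,\|\tilde U(0)-U(0)\|_s.\tag{5}
$$

## 3. Proof of Theorem 2

Throughout, $0\le t\le\tau/\varepsilon$, and $C$ denotes constants that depend only on $\tau$ and $M$ and are nondecreasing in $M$. Write $\partial_0=\partial_t$.

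**Step 1: all first derivatives of $U$ are $O(\eta)$.** The translates $U(t+h,x)$ and $U(t,x+he_j)$ solve the same equation as $U$ and are also bounded by $M$. Apply (5) with $s=0$, divide by $h$, and let $h\downarrow0$. As long as $U$ is a $W^1$ solution, this gives

$$
\|\partial_\mu U(t)\|\le e^{\kappa M^2\tau}\|\partial_\mu U(0)\|,\qquad \mu=0,1,\dots,d .
$$

The bounds for $\mu\ge1$ rule out blow-up in $W^1$, so $U$ is a $W^1$ solution on all of $[0,\tau/\varepsilon]$. At $t=0$, equation (2) reads

$$
\partial_tU(0)=-A(\partial)U^0-\tfrac i\varepsilon L_1U^0+\varepsilon G(U^0),
$$

and the right side has norm at most $C\eta$. Hence

$$
\|\partial_tU(t)\|+\|\nabla U(t)\|\le C\eta.\tag{6}
$$

**Step 2: remove the third harmonic.** Let $P=\mathcal D+E/\varepsilon$. This operator has real coefficients, and

$$
P(fe^{ij\theta})=\bigl(\mathcal Df+\tfrac i\varepsilon L_jf\bigr)e^{ij\theta}.
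$$

Since $v$ and $T$ are real,

$$
F(v)=G(U)e^{i\theta}+T(U,U,U)e^{3i\theta}+\mathrm{c.c.}
$$

Define

$$
V=(iL_3)^{-1}T(U,U,U),\qquad w=\varepsilon^2Ve^{3i\theta}+\mathrm{c.c.}
$$

The two identities above and equation (2) give

$$
P(v+w)=\varepsilon F(v)+r,\qquad r=\varepsilon^2(\mathcal DV)e^{3i\theta}+\mathrm{c.c.}\tag{7}
$$

By the product rule, each term of $\mathcal DV$ has two factors $U$ and one factor $\partial_\mu U$. So $\|U\|\le M$ and (6) yield

$$
\|w\|\le C\varepsilon^2,\qquad\|r\|\le C\varepsilon^2\eta.\tag{8}
$$

**Step 3: compare.** Let $u$ be the maximal $W$ solution of (1). Then $u(0)=v(0)$, and by (7),

$$
P(u-v-w)=\varepsilon\bigl(F(u)-F(v)\bigr)-r .
$$

As long as $u$ exists and $\|u-v\|\le1$, both $u$ and $v$ have norm at most $R=2M+1$. Then (3) and (4) give

$$
\|(u-v)(t)\|\le\|w(t)\|+\|w(0)\|+\int_0^t\|r\|\,dt'+\varepsilon\kappa R^2\int_0^t\|u-v\|\,dt'.
$$

By Gronwall's lemma,

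$$
\|(u-v)(t)\|\le e^{\kappa R^2\tau}\Bigl(2\sup\|w\|+\frac\tau\varepsilon\sup\|r\|\Bigr).\tag{9}
$$

By (8) and $\varepsilon\le\eta$, the right side is at most $C_*\varepsilon\eta$ for some $C_*=C_*(\tau,M)$. If $C_*\varepsilon\eta<1$, then by continuity $\|u-v\|$ never reaches $1$. So $u$ stays bounded, exists on all of $[0,\tau/\varepsilon]$, and satisfies (9) there. ∎

## 4. Proof of Theorem 1

**Existence of the envelope.** Put

$$
m=\|U^0\|,\qquad \rho=1+\|a\|+\|b\|>m,\qquad \tau_0=\frac1{8\kappa\rho^2}.
$$

If $m=0$, then $U=0$. Otherwise, as long as $\|U\|\le2m$ and $t\le\tau_0/\varepsilon$, (3) and (4) give

$$
\|U(t)\|\le m+8\kappa m^3\tau_0<2m.
$$

So $U$ exists on $[0,\tau_0/\varepsilon]$ and satisfies $\|U\|\le2\|U^0\|$. This proves (i).

**Existence of $u$ and the error bound.** Since $L_1\pi=0$, we have $L_1U^0=\varepsilon L_1b$. Therefore

$$
\eta\le1+\|\nabla U^0\|+|L_1|\,\|b\| .
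$$

Both this bound and $M=2\|U^0\|$ are bounded uniformly in $\varepsilon$. Hence $C_*\varepsilon\eta<1$ for $\varepsilon$ below some $\varepsilon_0$. Theorem 2 then gives a continuous solution $u$ with the stated estimate.

**Uniqueness of $u$.** Uniqueness in $C([0,\tau/\varepsilon];W)$ was noted in Section 2. Among all continuous distributional solutions it follows from finite propagation speed, as we now recall.

The difference $y$ of two such solutions satisfies $y(0)=0$ and $Py=g$, where $g$ is continuous and $|g|\le C_K|y|$ on each compact set $K$. Let $c=\sum_j|A_j|$ and $\Omega_t=\{|x|\le\ell-ct\}$. Integrate the identity

$$
\partial_t|y|^2+\sum_j\partial_j\langle A_jy,y\rangle=2\operatorname{Re}\langle g,y\rangle
$$

over the cone with sections $\Omega_t$. The lateral flux is nonnegative, so

$$
\int_{\Omega_t}|y(t)|^2\,dx\le2\int_0^t\!\int_{\Omega_{t'}}|g|\,|y|\,dx\,dt' .
$$

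To justify this for continuous $y$, first mollify in $x$, which commutes with $P$ and makes $y$ of class $C^1$, and then pass to the locally uniform limit. Gronwall's lemma gives $y=0$ on the cone, and $\ell$ is arbitrary. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

**Short pulses.** Let $U^0(x)=\pi f(x/\beta)$ with $f\in W^1$ and $0<\beta\le1$. Then $\|U^0\|$ does not depend on $\beta$, and $\eta=O(1/\beta)$. Theorem 2 gives existence of $u$ and an error $O(\varepsilon/\beta)$ as soon as $\varepsilon/\beta$ is small. This is the "practical rule" of [CL].

**The hypotheses are strictly weaker.** In dimension one, take the direct sum of two Klein–Gordon systems, with branches $\pm\sqrt{\xi^2+4}$ and $\pm\sqrt{\xi^2+1}$, coupled by any $T$. Let $\omega=\sqrt{k^2+4}$. The branch $\sqrt{\xi^2+1}$ takes the value $\omega$, so (G) fails. But $L_3$ is invertible, because $(3\omega)^2-(3k)^2=36\notin\{1,4\}$. So Theorem 1 applies.

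**Propagation of polarization.** The conclusion of stage 3 is reused in [CL] for the corollaries on scalar models. It follows at once from (6). Equation (2) says

$$
\bigl(A(k-i\varepsilon\nabla)-iE-\omega\bigr)U=i\varepsilon\bigl(\partial_tU-\varepsilon G(U)\bigr),
$$

and the right side has norm at most $C\varepsilon\eta$. Under (G), the spectral theorem at each frequency gives $\|\sum_{j\ge2}U_j\|\le C\varepsilon\eta/c_0$.

**The second-order rate.** The same method gives the rate $O(\varepsilon^2)$ discovered by Baumstark and Jahnke [BJ2], again without (S) or (G).

**Proposition 3.** *In Theorem 1, assume also that $a,b\in W^2$ and that $L_1$ and $L_3$ have no common eigenvalue. Then, for $0<\varepsilon<\varepsilon_0$,*

$$
\sup_{0\le t\le\tau/\varepsilon}\|u(t)-v(t)\|\le C(\tau,\|a\|_2,\|b\|_2)\,\varepsilon^2 .
$$

*Proof.* Here $O(\cdot)$ refers to the $W$ norm, uniformly on $[0,\tau/\varepsilon]$. By (6), $U$ is bounded in $W^1$. Repeat Step 1 with $(W^1,W^2)$ in place of $(W,W^1)$. This shows that $Z_\mu=\partial_\mu U$ is bounded in $W^1$ for $\mu=0,\dots,d$. Differentiating (2) then gives

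$$
\partial_tZ_\mu=-\tfrac i\varepsilon L_1Z_\mu+O(1).\tag{10}
$$

By the product rule, $\mathcal DV=\sum_\mu Q_\mu Z_\mu$, where the $Q_\mu$ are matrices whose entries are quadratic polynomials in $U$.

The map $X\mapsto L_3X-XL_1$ is invertible: in eigenbases of $L_3$ and $L_1$, it multiplies each entry of $X$ by a nonzero difference of eigenvalues. So there are matrices $X_\mu$, also quadratic in $U$, with

$$
i(L_3X_\mu-X_\mu L_1)=-Q_\mu .
$$

Put $Y=\sum_\mu X_\mu Z_\mu$. Then $Y$, $\nabla Y$ and $\partial_tX_\mu$ are $O(1)$, and (10) gives

$$
\bigl(\mathcal D+\tfrac i\varepsilon L_3\bigr)Y=\tfrac i\varepsilon\sum_\mu(L_3X_\mu-X_\mu L_1)Z_\mu+O(1)=-\tfrac1\varepsilon\mathcal DV+O(1).
$$

In Step 2, take instead $w=(\varepsilon^2V+\varepsilon^3Y)e^{3i\theta}+\mathrm{c.c.}$ Then $P(v+w)=\varepsilon F(v)+r$ with $w=O(\varepsilon^2)$ and $r=O(\varepsilon^3)$. Estimate (9) gives the claim. ∎
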